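# Edgeworth expansions for higher rank diagonal actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Edgeworth expansions of every order, in total variation, for integrals of smooth functions along diagonal subgroups of dimension $d\ge 2$ acting on $G/\Gamma$. The domains of integration include balls, smooth convex bodies and generic polytopes, and no arithmetic condition is imposed on the observable. In particular, the central limit theorem of Björklund and Gorodnik holds with the optimal Berry–Esseen rate.

## 1. Introduction

Consider a finite volume quotient $X=G/\Gamma$ of a semisimple Lie group, such as $\mathrm{SL}_n(\mathbb R)/\mathrm{SL}_n(\mathbb Z)$, and a diagonal subgroup $\exp\mathfrak a\cong\mathbb R^d$ of $G$. Let $x\in X$ be distributed according to the invariant probability measure. For a smooth centred function $f$ and a convex body $\Omega\subset\mathfrak a$, Björklund and Gorodnik [2] showed that
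$$S_T(x)=\int_{T\Omega}f(\exp(a)x)\,da$$
is asymptotically normal as $T\to\infty$. If $S_T$ behaves like a sum of $T^d$ independent variables with a density, much more should be true. With $\sigma_T^2=\operatorname{Var}S_T$, one expects
$$\sup_{B\ \mathrm{Borel}}\Big|\mathbb P(S_T/\sigma_T\in B)-\int_B\psi_{T,m}(z)\,dz\Big|=O\big(T^{-d(m+1)/2}\big)\tag{1}$$
for every $m\geq 0$, where $\psi_{T,m}$ is the Edgeworth density of order $m$.

For one-parameter actions, refinements of the central limit theorem have a long history. Transfer operators give Edgeworth expansions for many hyperbolic systems, see [6], [7] and the references there. Le Borgne and Pène [13] obtained the optimal Berry–Esseen rate for diagonal flows on compact quotients of $\mathrm{SL}_n(\mathbb R)$. Very recently, Dong and Qiao [5] proved local Edgeworth expansions of all orders, against Schwartz test functions, for partially hyperbolic homogeneous flows on compact quotients, under arithmetic hypotheses that hold automatically in many cases.

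Multiparameter actions are of interest because they govern counting problems for products of linear forms [3]. As pointed out in [2], martingale, Markov and spectral techniques are difficult to implement for them. The central limit theorems in [2], and those of Cohen and Conze for toral endomorphisms (e.g. [4]), rest instead on cumulants of fixed order. These control the characteristic function only very close to the origin.

We prove (1) for all $d\ge2$ and all $m$, on compact and non-compact quotients, under a mild condition on $\Omega$. To our knowledge, neither an Edgeworth expansion, nor the optimal rate $T^{-d/2}$, nor convergence in total variation was previously available for these actions.

The main step is a Cramér-type estimate. We bound the characteristic function by a box norm, in the sense of Gowers [9], along $d$ commuting root subgroups. This localises $S_T$ to a simplex at the boundary of $T\Omega$. We then condition so that the corners of the simplex contribute almost independently. Conditioning of this kind is a known device for weakly dependent sequences, see Götze and Hipp [8] and Jirak [11]. Here there are only $d$ corners, and they share most of their variables. The Loomis–Whitney inequality nevertheless yields an exponent $2d/(2d-1)>1$, and this gain can be iterated over scales.

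Section 2 contains the setup and the main results, and Section 3 gives examples. The proofs are in Sections 4 and 5.

## 2. Setup and main results

Let $G$ be a connected semisimple Lie group with finite centre and no compact factors. Let $\Gamma$ be an irreducible lattice and $\mu$ the invariant probability measure on $X=G/\Gamma$. Expectations and the norms $\|\cdot\|_p$ refer to $\mu$ and to any auxiliary random variables. We write $\mathbb E_y$ for integration over $y$ alone.

Fix a Cartan decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak p$ and an abelian subspace $\mathfrak a\subset\mathfrak p$ of dimension $d$. A *root* is a non-zero weight of $\mathfrak a$ on $\mathfrak g$. We abbreviate $\exp(a)x$ to $ax$. For $Z\in\mathfrak g$, put $Zh(x)=\frac{d}{dr}h(\exp(rZ)x)|_{r=0}$. Let $\mathcal C$ be the algebra of smooth real functions $h$ on $X$ such that $h$ and all derivatives $Z_1\cdots Z_kh$ are bounded. For bounded Borel $U\subset\mathfrak a$, put
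$$S_Uh(x)=\int_Uh(ax)\,da .$$
Throughout, $\Lambda=T\Omega$ and $S_T=S_\Lambda f$. Constants $c,C>0$, and those implied by $\lesssim$, $\asymp$ and $O(\cdot)$, may depend on $X,\mathfrak a,\Omega,f$ and on fixed orders of expansion. They never depend on $T$, on a frequency, or on a position in $\mathfrak a$.

**Assumption 2.1.** We have $d\ge2$, the set $\Omega\subset\mathfrak a$ is compact and convex with non-empty interior, and:

* **(A1)** $f\in\mathcal C$ and $\mathbb Ef=0$;
* **(A2)** $\sigma^2=\int_{\mathfrak a}\mathbb E[f\cdot f\circ a]\,da>0$;
* **(A3)** at some point $a^*\in\partial\Omega$, the outer normal $\nu^*\in\mathfrak a^*$ is unique up to scaling and does not lie in the span of $d-1$ roots.

Condition (A2) makes the normal limit non-degenerate. Condition (A3) only asks that one normal of $\Omega$ avoids finitely many hyperplanes.

Let $\lambda_k$ be the $k$-th cumulant of $S_T/\sigma_T$. We will see that $\sigma_T^2\sim\sigma^2|\Omega|T^d$ and $\lambda_k=O(T^{-d(k-2)/2})$. With $\varphi$ the standard normal density and $H_k$ the associated monic Hermite polynomials, define
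$$\psi_{T,m}(z)=\varphi(z)\sum H_{3n_3+4n_4+\cdots}(z)\prod_{k\ge3}\frac1{n_k!}\Big(\frac{\lambda_k}{k!}\Big)^{n_k}.$$
The sum runs over integers $n_k\ge0$ with $\sum_k(k-2)n_k\le m$.

**Theorem 2.2.** *Under Assumption 2.1, the expansion (1) holds for every integer $m\ge0$ as $T\to\infty$.*

The proof rests on the following bound, which covers frequencies up to $\exp(T^c)$.

**Theorem 2.3.** *Under Assumption 2.1, there are $\gamma,K_0>0$ such that for all $T\ge1$ and $t\neq0$,*
$$\big|\mathbb Ee^{itS_T}\big|\le C\exp\big(-c\,(T/\ell(t))^{\gamma}\big),\qquad \ell(t)=|t|^{-2/d}+\log^{K_0}(2+|t|).\tag{2}$$

Put $\tau=\iint\mathbb E[f\cdot f\circ a\cdot f\circ b]\,da\,db$, and let $\Phi$ be the standard normal distribution function.

**Corollary 2.4.** *Suppose that Assumption 2.1 holds.*

(i) *The total variation distance between $S_T/\sigma_T$ and the standard normal law is $O(T^{-d/2})$. Moreover,*
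$$\lim_{T\to\infty}T^{d/2}\sup_z\big|\mathbb P(S_T\le z\sigma_T)-\Phi(z)\big|=\frac{|\tau|}{6\sigma^3\sqrt{2\pi|\Omega|}} .$$

(ii) *For every $K$, uniformly in $z\in\mathbb R$ and in Borel sets $B\subset[-1,1]$ with $|B|\ge T^{-K}$,*
$$\mathbb P(S_T\in z+B)=\frac{|B|}{\sigma_T}\Big(\varphi(z/\sigma_T)+O(T^{-d/2})\Big).$$

## 3. Examples

### 3.1. Domains

Balls are the domains considered for Cartan actions in [2]. They are covered by the first case below.

**Proposition 3.1.** *Condition (A3) holds in each of the following cases.*

(i) *$\Omega$ has $C^1$ boundary.*

(ii) *$\Omega$ is a polytope with a facet whose normal is not in the span of $d-1$ roots.*

(iii) *$G=\mathrm{SL}_n(\mathbb R)$ with $n\ge3$, $\mathfrak a$ consists of all traceless diagonal matrices, and $\Omega=\{a:\max_ia_{ii}\le1\}$.*

Some natural domains violate (A3), for instance the hexagon $\{a:\max_{i,j}|a_{ii}-a_{jj}|\le1\}$ for $\mathrm{SL}_3(\mathbb R)$. We make no claim about them.

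### 3.2. Bump functions

The next result shows that the rate in Corollary 2.4(i) cannot be improved for any $X$ and $\mathfrak a$. Fix $x_0\in X$ and a smooth $\chi:\mathfrak g\to[0,1]$ with compact support that equals one near the origin. For small $\eta$, define $f_\eta(\exp(Z)x_0)=\chi(Z/\eta)$ near $x_0$, and $f_\eta=0$ elsewhere.

**Proposition 3.2.** *If $\eta$ is small enough, then $f=f_\eta-\mathbb Ef_\eta$ satisfies (A1) and (A2), and $\tau>0$.*

## 4. Proofs of Theorem 2.2 and Theorem 2.3

Give $\mathfrak g$ the inner product defined by the Cartan involution, and let $\|g\|$ be the operator norm of $\operatorname{Ad}g$. Then $\|g\|=\|g^{-1}\|\ge1$ and $\|\exp a\|=\max_\alpha e^{|\alpha(a)|}$, where $\alpha$ runs over the roots. We use two known facts.

* **(F1)** There are $r_0\ge1$ and $\delta\in(0,1)$ such that, with $N$ the $C^{r_0}$-norm,
$$|\operatorname{Cov}(h_1\circ g,h_2)|\lesssim\|g\|^{-\delta}N(h_1)N(h_2),\qquad h_1,h_2\in\mathcal C,\ g\in G.$$
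This is the decay of matrix coefficients of smooth vectors [12], combined with the strong spectral gap for irreducible lattices; see [1, §1.1].
* **(F2)** For every $g$ there is a nilpotent unit vector $Z\in\mathfrak g$ with $\|\operatorname{Ad}(g)Z\|=\|g\|$. For nilpotent $Z$, we have $1+\|Z\|\lesssim\|\exp Z\|\lesssim(1+\|Z\|)^{\dim G}$. See [1, Lemma 2.1].

Note also that $N(h\circ g)\lesssim\|g\|^{r_0}N(h)$ and $N(h_1h_2)\lesssim N(h_1)N(h_2)$.

### 4.1. Coordinates

The roots form a symmetric spanning subset of $\mathfrak a^*$, so the ray through $\nu^*$ meets a facet of their convex hull. By Carathéodory's theorem and (A3), $\nu^*$ is a combination, with strictly positive coefficients, of $d$ linearly independent roots $\alpha_1,\dots,\alpha_d$ on this facet.

We use $a_j=\alpha_j(a)$ as coordinates. Rescaling $da$ is harmless, so we let it be Lebesgue measure in these coordinates. We write $|a|$ for the maximum norm, $e_j$ for the unit vectors, $\mathbf 1=\sum_je_j$, and $\le$ for the coordinatewise order. Let $\partial$ denote differentiation on $X$ along $\mathbf 1\in\mathfrak a$.

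By the choice of the facet, every root is at most $1$ at $\mathbf 1$. Hence $\alpha_i+\alpha_j$ is never a root, and non-zero root vectors $X_j\in\mathfrak g_{\alpha_j}$ commute. Put $u(y)=\exp(\sum_jy_jX_j)$ for $y\in\mathbb R^d$. Then
$$a\,u(y)=u(e^ay)\,a,\qquad e^ay=(e^{a_j}y_j)_{j\le d}.$$
For $g=au(y)$ and $g'=a'u(y')$, we have
$$\|gg'^{-1}\|\ge e^{|a-a'|},\qquad \|gg'^{-1}\|^2\gtrsim\max_je^{a_j}|y_j-y_j'|.\tag{3}$$
Indeed, $gg'^{-1}=u(e^a(y-y'))\exp(a-a')$. Its adjoint is triangular, with the same eigenvalues as that of $\exp(a-a')$. Thus $\|gg'^{-1}\|\ge\|\exp(a-a')\|$, and consequently $\|u(e^a(y-y'))\|\le\|gg'^{-1}\|^2$. Now apply (F2).

### 4.2. Mixing and cumulants

The next lemma is due to Björklund, Einsiedler and Gorodnik [1], with the clustering argument of [2]. They work with compactly supported functions, so we repeat the proof for $\mathcal C$.

**Lemma 4.1.** *For every $k$ there is $\delta_k>0$ with the following properties. Let $h_i\in\mathcal C$ with $N(h_i)\le1$, let $g_i\in G$ for $1\le i\le k$, and write $P_I=\prod_{i\in I}h_i\circ g_i$.*

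(i) *If $\|g_ig_j^{-1}\|\ge\Delta$ for all $i\ne j$, then $\mathbb EP_{\{1,\dots,k\}}=\prod_i\mathbb Eh_i+O(\Delta^{-\delta_k})$.*

(ii) *If $\|g_ig_j^{-1}\|\ge\Delta$ for all $i\in I$ and $j\notin I$, then $\operatorname{Cov}(P_I,P_{I^c})=O(\Delta^{-\delta_k})$.*

*Proof.* We may assume $\Delta>1$. Let $\varepsilon>0$ be small.

(i) We use induction on $k$, the case $k=1$ being trivial. By (F2), there is a nilpotent $Z\ne0$ such that the vectors $Z_i=\operatorname{Ad}(g_i)Z$ satisfy $\|Z_1\|\ge\Delta\|Z_2\|$. Normalise so that $\max_i\|Z_i\|=1$. One of the intervals $(\Delta^{-(j+1)\varepsilon/k},\Delta^{-j\varepsilon/k})$, $0\le j<k$, contains no $\|Z_i\|$. After rescaling $Z$, there is therefore a non-empty proper subset $I$ such that
$$\Delta^{\varepsilon/2k}\le\|Z_i\|\le\Delta^\varepsilon\quad(i\in I),\qquad\|Z_i\|\le\Delta^{-\varepsilon/2k}\quad(i\notin I).$$
Let $\bar P=\int_0^1P_I\circ\exp(rZ)\,dr$. Invariance of $\mu$ gives $\mathbb EP_IP_{I^c}=\mathbb E\bar PP_{I^c}+O(\Delta^{-\varepsilon/2k})$. Apply the induction hypothesis to the functions $(h_i\circ\exp(rZ_i))h_i$, $i\in I$, and then use (F1) and (F2). For $|r|\le1$, this gives
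$$\mathbb E[P_I\circ\exp(rZ)\cdot P_I]=\prod_{i\in I}(\mathbb Eh_i)^2+O\big(\Delta^{C\varepsilon-\delta_{|I|}}+(1+|r|\Delta^{\varepsilon/2k})^{-\delta}\big).$$
For small $\varepsilon$, it follows that $\operatorname{Var}\bar P\lesssim\Delta^{-c}$. Hence $\operatorname{Cov}(P_I,P_{I^c})=O(\Delta^{-c})$, and the induction hypothesis completes the proof.

(ii) For some $0\le l\le k^2$, none of the distances $\log\|g_ig_j^{-1}\|$ lies in $(\varepsilon^{l+1}\log\Delta,\varepsilon^l\log\Delta)$. Having distance at most $\varepsilon^{l+1}\log\Delta$ is then an equivalence relation, and $I$ is a union of classes. The product over a class is a translate of a function of norm $O(\Delta^{kr_0\varepsilon^{l+1}})$. Apply (i) to these products, for each of $P_IP_{I^c}$, $P_I$ and $P_{I^c}$, and take $\varepsilon$ small. ∎

Any $k$ points of diameter $D$ split into two groups at distance at least $D/k$. By (ii) and the moment–cumulant formula,
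$$|\operatorname{cum}(f\circ a^1,\dots,f\circ a^k)|\lesssim N(f)^k\exp\big(-c\max_{i,j}|a^i-a^j|\big).\tag{4}$$
Integrating, we obtain
$$|\operatorname{cum}(S_{U_1}f,\dots,S_{U_k}f)|\lesssim\min_i|U_i|,\qquad\|S_Uf\|_p\lesssim(1+|U|)^{1/2}.\tag{5}$$
If $U$ is convex and lies in a cube of side $O(L)$, then $|U\setminus(U+b)|\lesssim|b|L^{d-1}$. Hence
$$\operatorname{Var}S_Uf=\sigma^2|U|+O(L^{d-1}),\qquad\mathbb E(S_Uf)^3=\tau|U|+O(L^{d-1}).\tag{6}$$
This proves the statements about $\sigma_T$ and $\lambda_k$ made in Section 2.

### 4.3. Low frequencies

The following argument combines a one-sided decorrelation property, similar to that in [13], with the factorisation method for $m$-dependent variables [10]. We call a quantity *negligible* if it is $O(T^{-K})$ for every $K$.

**Lemma 4.2.** *For every $K$ and every sufficiently large $J$,*
$$\sup_{|\xi|\le T^{1/8}}\Big|\mathbb Ee^{i\xi S_T/\sigma_T}-\exp\Big(\sum_{k=2}^J\frac{\lambda_k(i\xi)^k}{k!}\Big)\Big|\lesssim T^{-K}.$$

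*Proof.* Cut $\Lambda$ into $n\lesssim\sqrt T$ slabs $\Lambda_1,\dots,\Lambda_n$ of width $\sqrt T$, in increasing order of the coordinate $a_1$. Put $Y_j=S_{\Lambda_j}f$ and $W_j=Y_1+\dots+Y_j$, with $Y_j=W_j=0$ for $j\le0$. By (5), $\|Y_j\|_p\lesssim\rho$, where $\rho^2=T^{d-1/2}$. Let $t=\xi/\sigma_T$ and $\eta=|t|\rho\lesssim T^{-1/8}$.

*Step 1.* Let $P$ be a monomial of degree at most $J$ in the variables $Y_j$ with $j\ge l+2$. Let $F$ be $e^{itW_l}$ or $W_l^k$ with $k\le J$. We claim that $\operatorname{Cov}(P,F)$ is negligible.

Say that $W_l$ involves only points with $a_1\le b$, and $P$ only points with $a_1\ge b+\sqrt T$. By Fubini, we may replace $P$ by a product of translates $f\circ a$ with $a_1\ge b+\sqrt T$. Let $w$ be uniform on $[0,e^{-b-\sqrt T/2}]$, and put $\bar P=\mathbb E_wP\circ u(we_1)$. Composition with $u(we_1)$ changes $F$ by a negligible amount, uniformly on $X$. So we may replace $P$ by $\bar P$. With $w'$ an independent copy of $w$, Lemma 4.1(ii) and (3) give
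$$\operatorname{Var}\bar P=\mathbb E_{w,w'}\operatorname{Cov}\big(P\circ u((w-w')e_1),P\big)\lesssim e^{-c\sqrt T}.$$
Since $\|F\|_\infty\lesssim T^C$, the claim follows.

*Step 2.* Put $\phi_j=\mathbb Ee^{itW_j}$ and $\Pi_{j,r}=\prod_{l=j-r+1}^j(e^{itY_l}-1)$. Telescoping gives
$$e^{itW_j}=e^{itW_{j-1}}+\sum_{r=1}^J\Pi_{j,r}e^{itW_{j-r-1}}+\Pi_{j,J+1}e^{itW_{j-J-1}}.\tag{7}$$
Let $p_{j,r}(t)$ be the Taylor polynomial of degree $J$ of $\mathbb E\Pi_{j,r}$. Then $p_{j,r}(t)=O(|t|\rho)$ for complex $|t|\le1/\rho$. Write $\omega=T^{-(J+1)/8}$. Expanding $\Pi_{j,r}$ in (7) and using Step 1, we get
$$\phi_j=\phi_{j-1}+\sum_{r=1}^Jp_{j,r}\phi_{j-r-1}+O(\omega).\tag{8}$$

Now put $E_j(t)=\exp\big(\sum_{k=2}^J\operatorname{cum}_k(W_j)(it)^k/k!\big)$. By (5), the cumulants of $W_j$ and $W_{j-1}$ differ by $O(\rho^2)$. Thus $|E_j/E_{j-1}|\asymp1$ on the complex disc $|t|\le1/\rho$, and the entire function
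$$\Theta_j=E_{j-1}^{-1}\Big(E_j-E_{j-1}-\sum_{r=1}^Jp_{j,r}E_{j-r-1}\Big)$$
is bounded there. The functions $E_l$ and $\phi_l$ have the same Taylor coefficients up to order $J$. By (7) and Step 1, the coefficients of the bracket up to order $J$ are therefore negligible. Those of $E_{j-1}^{-1}$ are $O(T^C)$. Cauchy's estimate now gives $\Theta_j=O(\omega)$ in our range of $t$.

*Step 3.* Let $\Delta_j=\phi_j-(E_j/E_{j-1})\phi_{j-1}$, which vanishes for $j\le0$. For $r\le J$,
$$\phi_{j-r-1}=(E_{j-r-1}/E_{j-1})\phi_{j-1}+O\big(\max_{l<j}|\Delta_l|\big).$$
Inserting this into (8) yields $|\Delta_j|\lesssim\omega+\eta\max_{l<j}|\Delta_l|$. Since $\eta\to0$, induction gives $\Delta_j=O(\omega)$.

Finally, $\phi_n-E_n=\sum_j\Delta_jE_n/E_j$. By (5) and Step 1,
$$\operatorname{Var}W_n-\operatorname{Var}W_j\ge2\operatorname{Cov}(W_j,W_n-W_j)\ge-C\rho^2.$$
As $|t|^3T^d\lesssim1$, it follows that $|E_n/E_j|\lesssim1$. Hence $|\phi_n-E_n|\lesssim\omega\sqrt T$, which is $O(T^{-K})$ for large $J$. ∎

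### 4.4. Geometry near the boundary

Normalise $\nu^*$ so that its coordinates sum to one, and put $\kappa=\frac12\min_j\nu_j^*>0$. Define
$$\mathcal K=\Big\{\nu:\sum_j\nu_j=1,\ \min_j\nu_j\ge\kappa\Big\},\qquad L(s)=\min_{\nu\in\mathcal K}\max_{a\in\Lambda}\nu\cdot(a-s),\qquad Q(s)=\{a\in\Lambda:a\ge s\}.$$
Then $L\ge0$ on $\Lambda$ and $L(Ta^*)=0$. For $r\ge0$,
$$L(s\pm r\mathbf 1)=L(s)\mp r,\qquad\kappa r\le L(s)-L(s+re_i)\le r,\qquad Q(s)\subset s+[0,L(s)/\kappa]^d,\tag{9}$$
where $Q(s)$ is empty if $L(s)<0$.

Since the normal at $a^*$ is unique, all normalised outer normals at nearby boundary points belong to $\mathcal K$. Separating a point outside $\Lambda$ from its nearest point in $\Lambda$, we find $\rho_0>0$ such that $\Lambda$ and $\{L\ge0\}$ coincide on $\{|a-Ta^*|\le\rho_0T\}$.

Call $s$ *admissible* if
$$L(s)\ge1\quad\text{and}\quad|s-Ta^*|+2L(s)/\kappa\le\rho_0T.$$
For such $s$, we have $Q(s)\supset s+[0,L(s)]^d$, and $s+r\mathbf 1$ is admissible for $0\le r\le L(s)-1$. The point $Ta^*-L\mathbf 1$ is admissible for $1\le L\le L_{\max}:=\rho_0T/(1+2/\kappa)$.

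### 4.5. Box norms

Fix $t\in\mathbb R$ and $h\in\{f,\partial f\}$. For $s\in\mathbb R^d$, let $y=(y_j^0,y_j^1)_{j\le d}$ consist of $2d$ independent centred Gaussian variables, where $y_j^0$ and $y_j^1$ have variance $e^{-2s_j}$. For $v\in\{0,1\}^d$, write $y^v=(y_j^{v_j})_{j\le d}$. For a function $F$ on $X$, put
$$\square_sF(x,y)=\sum_{v\in\{0,1\}^d}(-1)^{v_1+\dots+v_d}F(u(y^v)x).$$
Define
$$D_s=\square_sS_\Lambda h,\qquad b_s(x)=\mathbb E_ye^{itD_s},\qquad\beta(s)=\mathbb Eb_s,\qquad V_h(s)=\|D_s\|_2.$$
For each $i$, we can write
$$D_s=P_i(y_i^0)-P_i(y_i^1),\tag{10}$$
where the function $P_i$ depends on $x$ and on the pairs $(y_j^0,y_j^1)$ with $j\ne i$. In particular, $0\le b_s\le1$. Applying Cauchy–Schwarz once in each coordinate, and using invariance of $\mu$, we obtain
$$\big|\mathbb Ee^{itS_\Lambda h}\big|^{2^d}\le\beta(s).\tag{11}$$

The variable $D_s$ essentially involves only $Q(s)$. Indeed, the mean value theorem in the coordinates with $a_j<s_j$ gives
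$$|\square_s(h\circ a)|\lesssim\Xi\prod_je^{-(s_j-a_j)_+},\qquad\Xi=\prod_j\big(1+e^{s_j}|y_j^0|+e^{s_j}|y_j^1|\big).\tag{12}$$
The law of $\Xi$ does not depend on $s$, and all its moments are finite. Let $r\ge\max(0,-L(s))$. Summing over the shells $Q(s-(r+k+1)\mathbf 1)\setminus Q(s-(r+k)\mathbf 1)$, $k\geq 0$, and using (9), we get
$$\int_{\Lambda\setminus Q(s-r\mathbf 1)}\prod_je^{-(s_j-a_j)_+}\,da\lesssim(1+L(s)+r)^de^{-r}.\tag{13}$$

**Lemma 4.3.** *For all $s$, $i$ and $r\ge0$,*
$$\beta(s)\le\beta(s+re_i),\qquad e^{-r}V_h(s)\le V_h(s+re_i)\le V_h(s).$$

*Proof.* Write $y_i^0=w+z$ with independent centred Gaussians, where $z$ has variance $e^{-2(s_i+r)}$. By (10) and Jensen's inequality, $b_s(x)\le\mathbb E_wb_{s+re_i}(u(we_i)x)$. Integrating over $x$ proves the first claim.

Let $\varsigma$ be the spectral measure of $S_\Lambda h\in L^2(\mu)$ for the group $u(\mathbb R^d)$. Then
$$V_h(s)^2=\int\prod_j2\big(1-\exp(-e^{-2s_j}\theta_j^2)\big)\,d\varsigma(\theta).$$
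The second claim follows from $\vartheta(1-e^{-z})\le1-e^{-\vartheta z}\le1-e^{-z}$, valid for $z\ge0$ and $0\le\vartheta\le1$. ∎

For $1\le L\le L_{\max}$, let $\bar\beta(L)$ be the supremum of $\beta(s)$ over admissible $s$ with $L(s)=L$. By Lemma 4.3, $\bar\beta$ is non-increasing. The next lemma is the core of the proof.

**Lemma 4.4.** *Let $q=2d/(2d-1)$. There is $\varepsilon\in(0,1/2)$ such that for all $t$ and all $1/\varepsilon\le L\le L_{\max}$,*
$$\bar\beta(L)\le\bar\beta(\varepsilon L)^q+C(1+|t|)^Ce^{-cL}.$$

*Proof.* Take $\varepsilon<\kappa/4$; it will be fixed in Step 3. Let $s$ be admissible with $L(s)=L$. Define the corners $s^i=s+r_ie_i$ by $L(s^i)=\varepsilon L$. By (9), $L/2\le r_i\le L/\kappa$. Hence each $s^i$ is admissible, and $|s^i-s^j|\ge L/2$ for $i\ne j$.

*Step 1: the corners decouple.* Index the $2d$ coordinates of $y$ by $\iota=(i,k)$ with $k\in\{0,1\}$. Let $z=(z_i^k)$ be a further family of independent centred Gaussians, where $z_i^k$ has variance $e^{-2(s_i+r_i)}$. Let $z^{[\iota]}$ be the vector obtained from $z$ by setting all coordinates other than $\iota$ to zero. Fix $x$, regard $D_s$ as a function $D(y)$, and put
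$$\mathcal E=D(y+z)-D(y)-\sum_\iota\big(D(y+z^{[\iota]})-D(y)\big).$$
We claim that
$$\mathbb E_{y,z}|\mathcal E|\lesssim e^{-cL}\quad\text{uniformly in }x.\tag{14}$$

Write $\mathcal E=\int_\Lambda\mathcal E_a\,da$, where $\mathcal E_a$ is the same expression formed from $\square_s(h\circ a)$. Let $r=\kappa L/4$. By (12) and (13), the points $a\notin Q(s-r\mathbf 1)$ contribute $O(e^{-cL})$.

Now let $a\in Q(s-r\mathbf 1)$. Then $a_i\ge s_i+r_i-r$ for at most one index $i$. If this held for two indices $i\neq j$, then (9) would give
$$L(a)\le L(s+r_ie_i+r_je_j-r\mathbf 1)\le\varepsilon L-\kappa L/2+\kappa L/4<0,$$
which is impossible for $a\in\Lambda$. For every remaining index $j$, setting $z_j^k$ to zero changes $\mathcal E_a$ by $O(e^{a_j}|z_j^k|)$, which has expectation $O(e^{-r})$. After these replacements, $\mathcal E_a$ vanishes identically, because no term of $\square_s(h\circ a)$ involves both $y_i^0$ and $y_i^1$. Since $|Q(s-r\mathbf 1)|\lesssim L^d$, this proves (14).

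*Step 2: the gain.* The laws of $y$ and $y+z$ are within $O(e^{-L})$ in total variation. Given $y$, the variables $D(y+z^{[\iota]})$ are independent. Hence (14) gives
$$b_s(x)\le\mathbb E_y\prod_\iota g_\iota(y)+O\big((1+|t|)e^{-cL}\big),\qquad g_\iota(y)=\big|\mathbb E_ze^{itD(y+z^{[\iota]})}\big|.$$
By (10), $g_{(i,k)}(y)=|\mathbb E_z\exp(itP_i(y_i^k+z_i^k))|$. This function does not depend on $y_i^{1-k}$, and
$$\mathbb E_yg_{(i,k)}^2=\mathbb E_{y_i^0}\,b_{s^i}\big(u(y_i^0e_i)x\big)=:M_i(x).$$

We thus have $2d$ functions of $2d$ independent variables, and each function omits a different variable. The Loomis–Whitney inequality for product measures [14], [15] states that in this situation
$$\mathbb E_y\prod_\iota g_\iota\le\prod_\iota\big(\mathbb E_yg_\iota^{2d-1}\big)^{1/(2d-1)}.$$
Since $0\le g_\iota\le1$ and $2d-1\ge2$, the right side is at most $\prod_iM_i(x)^{2/(2d-1)}$. Integrating over $x$ and using Jensen's inequality, we obtain
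$$\beta(s)\le\Big(\mathbb E\prod_iM_i\Big)^{2/(2d-1)}+O\big((1+|t|)e^{-cL}\big).\tag{15}$$

*Step 3: averaging over $x$.* Define $\tilde b_i$ like $b_{s^i}$, but with $\Lambda$ replaced by $U_i=Q(s^i-\varepsilon L\mathbf 1)$. By (12) and (13),
$$\|b_{s^i}-\tilde b_i\|_\infty\lesssim|t|L^de^{-\varepsilon L}.$$
Moreover, $\tilde b_i=B_i\circ\exp(s^i)$, where $B_i=\mathbb E_y\exp(it\,\square_0S_{U_i-s^i}h)$. The set $U_i-s^i$ lies in $\{|a|\le2\varepsilon L/\kappa\}$. Therefore $B_i\in\mathcal C$ and
$$N(B_i)\lesssim(1+|t|)^{r_0}e^{C\varepsilon L},$$
with $C$ independent of $\varepsilon$.

For any $w_1,\dots,w_d\in\mathbb R$, the elements $g_i=\exp(s^i)u(w_ie_i)$ satisfy $\|g_ig_j^{-1}\|\ge e^{L/2}$ for $i\ne j$, by (3). Lemma 4.1(i) gives
$$\mathbb E\prod_i\tilde b_i\circ u(w_ie_i)=\prod_i\mathbb E\tilde b_i+O\big((1+|t|)^{dr_0}e^{dC\varepsilon L-\delta_dL/2}\big).$$
Fix $\varepsilon$ so that $dC\varepsilon\le\delta_d/4$. Averaging over the $w_i$ shows that
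$$\mathbb E\prod_iM_i\le\prod_i\beta(s^i)+C(1+|t|)^Ce^{-cL}.$$
Since $\beta(s^i)\le\bar\beta(\varepsilon L)$, the lemma follows from (15). ∎

To start the iteration, we need $\bar\beta$ to stay away from one at some scale.

**Lemma 4.5.** *There is a constant $L_*$ with the following properties for admissible $s$.*

(i) *If $L=L(s)\ge L_*$, then $V_f(s)\gtrsim L^{d/2}$ and $\|\square_sS_\Lambda f\|_4\lesssim L^{d/2}$.*

(ii) *If $L(s)=L_*$, then $V_{\partial f}(s)\gtrsim1$.*

*Proof.* (i) Let $r=\sqrt L$, $U=Q(s+r\mathbf 1)$ and $U'=Q(s-r\mathbf 1)\setminus U$. By (9), $|U'|\lesssim rL^{d-1}$. Hence (5), (12) and (13) show that
$$\|\square_sS_\Lambda f-\square_sS_Uf\|_4\lesssim L^{d/2-1/4}.$$
The upper bound now follows from (5).

For the lower bound, expand $\|\square_sS_Uf\|_2^2$ as a sum over pairs $v,v'\in\{0,1\}^d$. By (6), each of the $2^d$ diagonal terms equals $\sigma^2|U|+O(L^{d-1})$, and $|U|\ge(L-r)^d$. If $v_j\ne v_j'$, then (F1) and (3) give, for $a,a'\in U$,
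$$\big|\mathbb E\big[f(au(y^v)x)f(a'u(y^{v'})x)\big]\big|\lesssim\mathbb E\big(e^{s_j+r}|y_j^0-y_j^1|\big)^{-\delta/2}\lesssim e^{-\delta r/2}.$$
The off-diagonal terms are thus $O(L^{2d}e^{-\delta\sqrt L/2})$, which proves (i) for large $L_*$.

(ii) For $R>0$, we have
$$S_\Lambda f=S_\Lambda f\circ\exp(-R\mathbf 1)+\int_0^RS_\Lambda\partial f\circ\exp(-r\mathbf 1)\,dr.$$
The commutation relation gives $\|\square_s(F\circ\exp(-r\mathbf 1))\|_2=\|\square_{s+r\mathbf 1}F\|_2$. By Lemma 4.3,
$$V_f(s)\le V_f(s+R\mathbf 1)+RV_{\partial f}(s).$$
For $R\ge L_*$, apply (12) and (13) at the point $s+R\mathbf 1$ with $r=R-L_*$. Since $Q(s+L_*\mathbf 1)$ is a null set, we get $V_f(s+R\mathbf 1)\lesssim e^{L_*-R}$. Choose $R$ to be a large constant and use (i). ∎

**Lemma 4.6.** *Let either $h=f$ and $t\ne0$, or $h=\partial f$ and $|t|\ge1$. Then*
$$\bar\beta(L)\le1-c\log^{-4d}(2+|t|)\qquad\text{for }C(1+|t|^{-2/d})\le L\le L_{\max}.$$

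*Proof.* Since $\beta(s)=\mathbb E\cos(tD_s)$, for every $s$ we have
$$1-\beta(s)\ge\tfrac12t^2\|D_s\|_2^2-\tfrac1{24}t^4\|D_s\|_4^4.\tag{16}$$
Let $h=f$ and $L=c_1|t|^{-2/d}$, with a small constant $c_1$. There is $t_1\in(0,1)$ such that $L\ge L_*$ for $|t|\le t_1$. For such $t$, Lemma 4.5(i) and (16) give $1-\bar\beta(L)\gtrsim1$.

Now let $|t|\ge t_1$, and let $s$ be admissible with $L(s)=L_*$. We shrink one of the Gaussian scales to compensate for the size of $t$. Let $\nu\in\mathcal K$ attain the minimum in the definition of $L(s)$, and let $\nu_i$ be its largest coordinate. Put $s'=s+re_i$, with $r\ge2d$. By Lemmas 4.3 and 4.5,
$$\|D_{s'}\|_2\gtrsim e^{-r}.$$

For $a\in\Lambda$, we have $\nu\cdot(a-s)\le L_*$. Since $\nu_i\ge1/d$ and $\nu_i\ge\nu_j$ for all $j$, it follows that
$$a_i-s_i\le dL_*+\sum_{j\ne i}(s_j-a_j)_+.$$
Hence $\prod_je^{-(s_j'-a_j)_+}\lesssim e^{-r}$ on $\Lambda$. We use this bound on $Q(s-r\mathbf 1)$. On the complement we use $s'\ge s$ and (13). By (12), this gives
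$$\|D_{s'}\|_4\lesssim r^de^{-r}.$$

Take the smallest $r\ge2d$ with $t^2r^{4d}e^{-2r}\le c_2$, where $c_2$ is a small constant. Then $r\lesssim\log(2+|t|)$, and either $r=2d$ or equality holds. Lemma 4.3 and (16) yield
$$1-\beta(s)\ge1-\beta(s')\gtrsim t^2e^{-2r}\gtrsim\log^{-4d}(2+|t|).$$
The claim follows since $\bar\beta$ is non-increasing. ∎

### 4.6. Proof of Theorem 2.3

We prove (2), and at the same time that
$$\text{the bound (2) holds for }\partial S_T=S_\Lambda\partial f\text{ in place of }S_T\text{ when }|t|\ge1.\tag{17}$$
Let $h$ and $t$ be as in Lemma 4.6. Put
$$L_0=C_1\big(|t|^{-2/d}+\log(2+|t|)\big),\qquad\vartheta=c_3\log^{-4d}(2+|t|)\le1,$$
with $C_1$ large and $c_3$ small. If $L_0>L_{\max}$, then $T\lesssim\ell(t)$ for any $K_0\geq 1$, and there is nothing to prove.

Otherwise, put $x_k=\bar\beta(\varepsilon^{-k}L_0)$ as long as $\varepsilon^{-k}L_0\le L_{\max}$, and let $q_1=(1+q)/2<1/\varepsilon$. Lemmas 4.6 and 4.4 give
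$$x_0\le e^{-\vartheta},\qquad x_{k+1}\le x_k^q+\exp(-c_4L_0q_1^{k+1}),$$
with $c_4$ independent of $C_1$ once $C_1$ is large. We claim that $x_k\le\exp(-\vartheta q_1^k)$. If this holds for $k$, then
$$x_{k+1}\exp(\vartheta q_1^{k+1})\le e^{-\vartheta(q-q_1)}+e^{-(c_4L_0-1)}.$$
The right side is at most one for large $C_1$, because $L_0\ge C_1\log(2+|t|)$. This proves the claim.

Take the largest possible $k$, and put $\gamma=\log q_1/\log(1/\varepsilon)$. Then $x_k\le\exp(-c\vartheta(T/L_0)^\gamma)$. Moreover, $\vartheta^{-1/\gamma}L_0\lesssim\ell(t)$ with $K_0=1+4d/\gamma$. An application of (11) completes the proof. ∎

### 4.7. Proof of Theorem 2.2 and Corollary 2.4

Put $Z_T=S_T/\sigma_T$ and $K=d(m+1)$.

*Step 1: smoothing costs little.* We use integration by parts, as in Malliavin calculus. Let $W=\partial S_T$ and $\theta=T^{-K}$. Esseen's concentration inequality [16, Chapter 1] and (17) give
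$$\mathbb P(|W|\le\theta)\lesssim\theta\int_{|t|\le1/\theta}|\mathbb Ee^{itW}|\,dt\lesssim\theta.$$
Let $\zeta:\mathbb R\to[0,1]$ be smooth, equal to zero on $[-1/2,1/2]$ and to one outside $[-1,1]$. The flow generated by $\partial$ preserves $\mu$, and $|\partial W|\lesssim T^d$. For smooth bounded $\Psi$, we therefore have
$$\big|\mathbb E\Psi'(S_T)\zeta(W/\theta)\big|=\Big|\mathbb E\Psi(S_T)\,\partial\Big(\frac{\zeta(W/\theta)}W\Big)\Big|\lesssim\|\Psi\|_\infty T^d\theta^{-2}.$$
Apply this to translates of $\Psi$ and integrate. It follows that the total variation distance between $Z_T$ and $Z_T+v$ is $O(T^{-K}+|v|T^{2K+2d})$ for every $v\in\mathbb R$.

Let $Y$ be an independent random variable with a Schwartz density and with characteristic function supported in $[-1,1]$. Put $\eta=T^{-3K-2d}$. Then $Z_T$ and $Z_T+\eta Y$ are within $O(T^{-K})$ in total variation.

*Step 2: Fourier inversion.* Let $\hat\psi(\xi)=\int e^{i\xi z}\psi_{T,m+1}(z)\,dz$, and let $J\ge m+3$ be large. For $|\xi|\le T^{1/8}$, the function
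$$w\mapsto\exp\Big(\sum_{k=3}^J\frac{\lambda_k(i\xi)^k}{k!}w^{k-2}\Big)$$
is bounded on the complex disc $|w|\le T^{d/2}(1+|\xi|)^{-3}$, whose radius exceeds two for large $T$. Its Taylor polynomial of degree $m+1$, evaluated at $w=1$, equals $e^{\xi^2/2}\hat\psi(\xi)$. Cauchy's estimate and Lemma 4.2 give
$$\int_{|\xi|\le T^{1/8}}\big|\mathbb Ee^{i\xi Z_T}-\hat\psi(\xi)\big|\,d\xi\lesssim T^{-d(m+2)/2}.$$
For $T^{1/8}\le|\xi|\le1/\eta$, we have $T/\ell(\xi/\sigma_T)\gtrsim T^{1/(4d)}$. By Theorem 2.3, this range makes a negligible contribution to the integral.

Let $p$ be the density of $Z_T+\eta Y$, and let $\tilde\psi$ be the convolution of $\psi_{T,m+1}$ with the density of $\eta Y$. Fourier inversion gives
$$\|p-\tilde\psi\|_\infty\lesssim T^{-d(m+2)/2}.$$
All moments of $Z_T$ are bounded by (5), so the integrals of $p$ and $|\tilde\psi|$ over $|z|>\sqrt T$ are negligible. Hence $\|p-\tilde\psi\|_{L^1}\lesssim T^{-d(m+1)/2}$. Finally,
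$$\|\tilde\psi-\psi_{T,m+1}\|_{L^1}\lesssim\eta,\qquad\|\psi_{T,m+1}-\psi_{T,m}\|_{L^1}\lesssim T^{-d(m+1)/2}.$$
Together with Step 1, this proves Theorem 2.2. ∎

The first claim of Corollary 2.4(i) is the case $m=0$. The case $m=1$ gives
$$\mathbb P(Z_T\le z)-\Phi(z)=\tfrac16\lambda_3(1-z^2)\varphi(z)+O(T^{-d}).$$
The maximum of $|1-z^2|\varphi(z)$ is $1/\sqrt{2\pi}$, and $T^{d/2}\lambda_3\to\tau\sigma^{-3}|\Omega|^{-1/2}$ by (6). This proves (i). For (ii), apply Theorem 2.2 with large $m$ to the set $(z+B)/\sigma_T$, and use $\|\psi_{T,m}-\varphi\|_\infty\lesssim T^{-d/2}$. ∎

## 5. Proofs for the examples

### 5.1. Proof of Proposition 3.1

In case (i), every non-zero covector is the unique outer normal, up to scaling, at a point where it is maximal on $\Omega$. We may choose it outside finitely many hyperplanes. In case (ii), take a point in the relative interior of the facet.

In case (iii), the facet $a_{11}=1$ has normal $(1,0,\dots,0)-\frac1n(1,\dots,1)$. Any $d-1=n-2$ roots correspond to the edges of a disconnected graph on $\{1,\dots,n\}$. Every vector in their span has coordinate sum zero on each component of this graph. The normal above has non-zero sum on every non-empty proper subset, so (ii) applies. ∎

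### 5.2. Proof of Proposition 3.2

Let $D=\dim G$. There are at least $2d$ roots, so $D\ge3d$. In this proof, constants do not depend on $\eta$. We have $\mathbb Ef_\eta\asymp\eta^D$ and $N(f)\lesssim\eta^{-r_0}$.

By (4), we may restrict the integrals defining $\sigma^2$ and $\tau$ to $|a|,|b|\le C\log(1/\eta)$, with an error $O(\eta^{2D})$. Expand $f=f_\eta-\mathbb Ef_\eta$. Every term containing the factor $\mathbb Ef_\eta$ is $O(\eta^{2D})$. The remaining terms, $\mathbb E[f_\eta\cdot f_\eta\circ a]$ and $\mathbb E[f_\eta\cdot f_\eta\circ a\cdot f_\eta\circ b]$, are non-negative, and they are $\gtrsim\eta^D$ when $|a|,|b|\le c\eta$. Therefore
$$\sigma^2\ge c\eta^{D+d}-C\eta^{2D}\log^d(1/\eta),\qquad\tau\ge c\eta^{D+2d}-C\eta^{2D}\log^{2d}(1/\eta).$$
Both lower bounds are positive for small $\eta$, since $D>2d$. ∎
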